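\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.2cm,bottom=2.2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\ve}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\bA}{\mathbf A}
\newcommand{\bS}{\mathbf S}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbW}{\mathbb W}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T^\ve_{\mathcal L}}
\newcommand{\GI}{\Gamma_{\mathcal I}}
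\newcommand{\GE}{\Gamma_{\mathcal E}}
\newcommand{\sts}{\overset{2}{\to}}
\newcommand{\wts}{\overset{2}{\rightharpoonup}}

\title{Homogenization of a model for plant tissue biomechanics\\ without locally periodic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the well-posedness and homogenization theorems of Ptashnyk (arXiv:2606.20939) for a model of plant tissue. The model couples linear elasticity with five reaction-diffusion equations and an ordinary differential equation, in cell walls reinforced by rotating layers of microfibrils. One linear heat estimate, obtained by Nash's argument, replaces all Alikakos iterations. It yields a contraction on the whole time interval, for the microscopic and the macroscopic problem at once. One change of variables turns the microfibrils, up to a negligible set, into a periodic array with slowly varying elliptic cross-section, so classical two-scale convergence suffices. The elasticity problem is homogenized at each fixed time, and no time regularity of the displacement is needed. As in the original proof, the limit passage uses a uniform extension property of the domains. We prove this property when the microfibrils stay at a distance of order $\ve$ from the boundary, and show by an example that the convergence can fail without it.
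\end{abstract}

\section{Introduction}

A plant cell wall is a fibre-reinforced material whose stiffness is regulated chemically. Cellulose microfibrils are embedded in a matrix rich in pectin, calcium ions bind the pectin chains by cross-links, and mechanical load stretches and breaks these links. Ptashnyk and Seguin~\cite{PS} described this feedback by a system of elasticity and reaction-diffusion equations, which they homogenized for periodically arranged microfibrils. Ptashnyk~\cite{P26} added a non-diffusing population of stretched cross-links, which responds to the pointwise strain, and allowed the direction of the microfibrils to turn from one layer to the next. The main results of~\cite{P26} are the well-posedness of this model (Theorem~3.5 there) and its convergence to a macroscopic model, with strong two-scale convergence of the strain (Theorems~4.7 and~4.8 there). Their proof, the only one we know, runs the Alikakos iteration~\cite{Alikakos} four times, establishes a modulus of continuity in time for the strain, and uses the theories of locally periodic (l-p) two-scale convergence and l-p unfolding~\cite{P13,P15}.

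Here we prove these results without any of those tools. The proof rests on three observations.
\begin{enumerate}
\item The strain is bounded in $L^2$ whatever the chemistry does. In three dimensions, the heat flow maps interior sources in $L^2$ and boundary sources in $L^4$ into $L^\infty$, with a singularity that is integrable in time. This linear fact, proved by Nash's method~\cite{Nash}, gives both the a priori bounds and the contraction.
\item One global diffeomorphism straightens the axes of all microfibrils. A Taylor expansion across a single layer identifies the new cross-sections as ellipses.
\item Time is only a parameter in the elasticity equation, so this equation can be homogenized at each fixed time. The reaction terms and the solution operator of the ordinary differential equation (ODE) obey the same Lipschitz-type inequality, and one density argument passes to the limit in all of them.
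\end{enumerate}
From~\cite{PS,P26} we keep the idea of measuring the cross-link density in $L^\infty$ in the contraction. From~\cite{P26} we also take the use of the dissipation in the ODE to control the breakage rate, and the extension of the stretched cross-links by solving the ODE. Strong convergence of the strain follows, there and here, from the usual energy argument~\cite{Allaire}.

The homogenization of rotating layers of fibres goes back to Briane~\cite{Briane}, who approximated them by a locally periodic structure with a sheared cell. That approximation is also the basis of~\cite{P13,P17,P26}. Composing a periodic structure with a diffeomorphism is classical~\cite{BLP}, and the two-scale convergence of Nguetseng and Allaire~\cite{Nguetseng,Allaire} was adapted to such oscillations in~\cite{Alexandre,MT}. The particular change of variables that we use is discussed in the introduction of~\cite{P15}, with a reference to Briane. It is set aside there because, applied to circular cross-sections, it describes a different material. Our point is that it describes the right material once the circle is replaced by an ellipse depending on the slow variable.

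We obtain the same macroscopic equations and the same convergences as in the theorems of~\cite{P26}, under weaker assumptions on the data. One geometric point needs care. The uniform estimates in~\cite{P26} rest on an extension property of the perforated domains, stated there as Lemma~3.3. This property can fail if the ends of the microfibrils almost touch the boundary, and then the convergence theorem can fail too (see the Appendix). We therefore state it as a hypothesis of the convergence theorems, and prove it when the microfibrils stay at a distance of order $\ve$ from the boundary. Well-posedness needs no such hypothesis.

Section~\ref{sec:model} recalls the model, Section~\ref{sec:wp} proves well-posedness, and Section~\ref{sec:macro} passes to the limit. Section~\ref{sec:concl} contains closing comments.

\section{Microscopic model for plant tissue biomechanics}\label{sec:model}

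We recall the model of~\cite{P26}. The tissue is a bounded Lipschitz domain $\Omega\subset\mathbb R^3$. Up to a null set, it is the disjoint union of two open sets, the cell walls $\Omega_W$ and the middle lamella $\Omega_{ML}$, with characteristic functions $\chi_W$ and $\chi_{ML}$. Its boundary consists of the cell membranes $\GI$ and the exterior part $\GE$. We fix $T>0$ and write $\Omega_T=(0,T)\times\Omega$.

Let $Y=(-\frac12,\frac12)^3$ and $Y_0=\{y\in\overline Y: y_2^2+y_3^2<a^2\}$, where $0<a<\frac12$. Let $R(\alpha)$ be the rotation by the angle $\alpha$ about the $x_3$-axis, let $\gamma\in C^2(\mathbb R)$, and put $R_x=R(\gamma(x_3))$. The microfibrils occupy
\[
\Omega_f^\ve=\bigcup_{\xi\in\Xi^\ve}\ve R(\gamma(\ve\xi_3))(Y_0+\xi),\qquad
\Xi^\ve=\{\xi\in\mathbb Z^3:\ \ve R(\gamma(\ve\xi_3))(\overline Y+\xi)\subset\Omega_W\}.
\]
Nothing below changes if some cells within distance $C\ve$ of $\partial\Omega_W$ are removed from $\Xi^\ve$. The components of $\Omega^\ve_f$ are finite cylinders with disjoint closures in $\Omega_W$. Hence the matrix $\Omega_M^\ve=\Omega\setminus\overline{\Omega^\ve_f}$ is a Lipschitz domain. We denote its characteristic function by $m^\ve$.

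The diffusing species are an enzyme, two forms of pectin, calcium, and the newly formed cross-links. Their densities form the vector
\[
v=(v_\alpha)_{\alpha=E,e,d,c,b}=(p_E,p_e,p_d,c,b).
\]
The density of stretched cross-links is $b_s$. The displacement is $\bu$, and $\be(\bu)$ is its symmetric gradient. For a strain $\bA$, the reaction rates are $R_e=R_e(p_e,p_E)$, $R_d=R_d(p_d,c)$, $R_b=r_b(b)Q_b(b,\bA)$ and $R_s=r_s(b_s)Q_s(b,\bA)$. The sources $F_\alpha(v,b_s,\bA)$ and $F_s(b,b_s,\bA)$ are
\begin{gather*}
F_E=0,\qquad F_e=-R_e,\qquad F_d=R_e-2R_d+2R_s,\qquad F_c=R_s-R_d,\\
F_b=R_d-R_b-d_bb,\qquad F_s=R_b-R_s-d_sb_s,
\end{gather*}
and the membrane fluxes $\cJ_\alpha(v,\bu)$ are
\begin{gather*}
\cJ_E=J_E(p_e,p_d,b)-\gamma_Ep_E,\qquad \cJ_e=J_e(p_e,p_d,b)-\gamma_ep_e,\\
\cJ_d=-\gamma_dp_d,\qquad \cJ_c=J_c(\bu)-\gamma_cc,\qquad \cJ_b=0 .
\end{gather*}
If $m$ is the indicator of the matrix, the elasticity tensor is
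\[
\bbB(m,b)=(1-m)\,\bbE_F+m\big(\chi_W\bbE_{M_w}(b)+\chi_{ML}\bbE_{M_l}(b)\big).
\]
With $\bbB^\ve=\bbB(m^\ve,b^\ve)$, the mechanical part of the model is
\begin{equation}\label{micro_u}
\operatorname{div}(\bbB^\ve\be(\bu^\ve))=0\ \text{ in }\Omega,\qquad
\bbB^\ve\be(\bu^\ve)\nu=-P\nu\ \text{ on }\GI,\qquad
\bbB^\ve\be(\bu^\ve)\nu=\mathbf f\ \text{ on }\GE,
\end{equation}
and the chemical part is
\begin{equation}\label{micro_v}
\begin{aligned}
\partial_tv^\ve_\alpha-D_\alpha\Delta v^\ve_\alpha&=F_\alpha(v^\ve,b_s^\ve,\be(\bu^\ve))&&\text{in }(0,T)\times\Omega_M^\ve,\\
\partial_tb_s^\ve&=F_s(b^\ve,b_s^\ve,\be(\bu^\ve))&&\text{in }(0,T)\times\Omega_M^\ve,\\
D_\alpha\nabla v^\ve_\alpha\cdot\nu&=\cJ_\alpha(v^\ve,\bu^\ve)&&\text{on }(0,T)\times\GI,
\end{aligned}
\end{equation}
with zero flux on the rest of $\partial\Omega_M^\ve$ and initial values $v^\ve(0)=v_0$, $b_s^\ve(0)=b_{s,0}$.

\section{Well-posedness of model \eqref{micro_u}--\eqref{micro_v}}\label{sec:wp}

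Let $\cW$ be the space of $\bu\in H^1(\Omega)^3$ such that $\bu$ and $\nabla\bu-\nabla\bu^T$ have mean zero. Korn's inequality $\|\bu\|_{H^1}\le C\|\be(\bu)\|_{L^2}$ holds on $\cW$. The load is $\ell_t(\psi)=\int_{\GE}\mathbf f(t)\cdot\psi-\int_{\GI}P(t)\,\nu\cdot\psi$.

\begin{assumption}\label{A1}
The following hold for non-negative densities, with constants $\beta,\omega_E>0$.
\begin{enumerate}
\item $D_\alpha>0$ and $\gamma_E,\gamma_e,\gamma_d,\gamma_c,d_b,d_s\ge0$.
\item $R_e,R_d$ are non-negative and locally Lipschitz, $R_e(0,\cdot)=R_d(0,\cdot)=R_d(\cdot,0)=0$, and $R_d\le\beta(1+p_d)$.
\item $J_e,J_E$ are locally Lipschitz, $0\le J_e\le\beta$ and $0\le J_E\le\beta(1+p_e)$. The function $J_c\ge0$ is Lipschitz on $\mathbb R^3$.
\item $r_b,r_s$ are Lipschitz, non-decreasing, and vanish at $0$. Moreover $0\le Q_b\le\beta$, $0\le Q_s\le\beta(1+|\bA|)$, and for $l=b,s$,
\[
|Q_l(b,\bA)-Q_l(b',\bA')|\le\beta(1+b)|\bA-\bA'|+\beta(1+|\bA'|)|b-b'|.
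\]
\item The tensors $\bbE=\bbE_F,\bbE_{M_w}(b),\bbE_{M_l}(b)$ have the major and minor symmetries, are locally Lipschitz in $b$, and satisfy $\bbE\bA\cdot\bA\ge\omega_E|\bA|^2$ for symmetric $\bA$.
\item $v_0$ and $b_{s,0}$ are non-negative and bounded, $\mathbf f\in L^\infty(0,T;L^2(\GE))^3$, and $P\in L^\infty(0,T;L^2(\GI))$.
\end{enumerate}
\end{assumption}

\begin{remark}
This is implied by \cite[Assumption~1]{P26}. As there, ellipticity and growth are prescribed only for non-negative densities, so we make non-negativity part of the notion of solution.
\end{remark}

To cover the macroscopic problem by the same proof, we allow the coefficients to depend on a cell variable $z\in\bbT=\mathbb R^2/\mathbb Z^2$. A \emph{medium} consists of the following objects, where $\theta_0>0$:
\begin{itemize}
\item a Lipschitz domain $G\subset\Omega$ with $\Omega\setminus G$ compact;
\item a measurable $m:\Omega\times\bbT\to\{0,1\}$ such that $\theta=\int_\bbT m\,dz$ is at least $\theta_0$ in $G$ and is zero outside $G$;
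\item a measurable symmetric matrix field $A$ on $G$ with $\theta_0I\le A\le I$;
\item a closed subspace $\cN\subset L^2(\Omega\times\bbT)^{3\times3}$ of symmetric fields with zero mean in $z$.
\end{itemize}
The \emph{microscopic medium} is $G=\Omega_M^\ve$, $m=m^\ve$, $A=I$, $\cN=\{0\}$. In that case nothing depends on $z$, and the next definition is the usual weak form of \eqref{micro_u}--\eqref{micro_v}, with $\bS=\be(\bu)$.

\begin{definition}\label{def:weak}
A weak solution in a medium consists of $v,b_s\ge0$, a displacement $\bu$ and a strain $\bS$, with
\begin{gather*}
v_\alpha\in L^2(0,T;H^1(G)),\qquad \partial_t(\theta v_\alpha)\in L^2(0,T;H^1(G)'),\\
b_s\in H^1(0,T;L^2(G\times\bbT)),\qquad (\bu,\bS-\be(\bu))\in L^2(0,T;\cW\times\cN),
\end{gather*}
such that $v(0)=v_0$, $b_s(0)=b_{s,0}$, and for a.e.\ $t$,
\begin{align}
\int_{\Omega\times\bbT}\bbB(m,b)\bS\cdot(\be(\psi)+N)&=\ell_t(\psi),\label{W1}\\
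\partial_tb_s&=F_s(b,b_s,\bS)\quad\text{a.e.\ in }G\times\bbT,\label{W2}\\
\langle\partial_t(\theta v_\alpha),\varphi\rangle+D_\alpha\int_GA\nabla v_\alpha\cdot\nabla\varphi
&=\int_{G\times\bbT}mF_\alpha(v,b_s,\bS)\varphi+\int_{\GI}\cJ_\alpha(v,\bu)\varphi,\label{W3}
\end{align}
for all $(\psi,N)\in\cW\times\cN$ and $\varphi\in H^1(G)$.
\end{definition}

Thus $\partial_tv_\alpha\in L^2(0,T;H^1(G)')$, with $L^2(G,\theta\,dx)$ as pivot space. By Lions' theorem \cite[Theorem~10.9]{Brezis}, equation \eqref{W3} with a prescribed right-hand side in $L^2(0,T;H^1(G)')$ and an initial value in $L^2(G)$ has a unique solution in this class. Functions in this class belong to $C([0,T];L^2(G))$.

Let $\mu$ be a constant for which the Sobolev and trace inequalities
\begin{equation}\label{mu}
\|\varphi\|_{L^6(G)}\le\mu\|\varphi\|_{H^1(G)},\qquad \|\varphi\|_{L^1(\partial\Omega)}\le\mu\|\varphi\|_{W^{1,1}(G)}
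\end{equation}
hold. The second one, applied to $\varphi^2$, gives
\begin{equation}\label{trace}
\|\varphi\|^2_{L^2(\partial\Omega)}\le C\|\varphi\|_{L^2(G)}\|\varphi\|_{H^1(G)}.
\end{equation}
Constants in this section depend on the medium only through $\theta_0$ and $\mu$. We write $\|\cdot\|_q$ for the norm of $L^q(G)$ or $L^q(G\times\bbT)$. All our $L^\infty$ estimates come from the following lemma.

\begin{lemma}\label{lem:heat}
Let a scalar function $p$ have the regularity of $v_\alpha$ in Definition~\ref{def:weak}. Suppose that for a.e.\ $t$ and all $0\le\varphi\in H^1(G)$,
\[
\langle\partial_t(\theta p),\varphi\rangle+D_\alpha\int_GA\nabla p\cdot\nabla\varphi\le\int_Gf\varphi+\int_{\GI}g\varphi .
\]
Then for $0<t\le T$, almost everywhere in $G$,
\[
p(t)\le\|p(0)\|_\infty+C\int_0^t(t-s)^{-15/16}\big(\|f(s)\|_2+\|g(s)\|_{L^4(\GI)}\big)\,ds .
\]
\end{lemma}

\begin{proof}
Take $0\le h_0\in L^2(G)$ with $\int\theta h_0=1$. Let $h$ solve $\theta\partial_th=\operatorname{div}(D_\alpha A\nabla h)$ with zero flux and $h(0)=h_0$. Testing with the negative part of $h$ and with $1$ gives $h\ge0$ and $\int\theta h=1$, so $\|h\|_1\le C$. By H\"older's inequality and \eqref{mu},
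\[
\|h\|_2\le\|h\|_1^{2/5}\|h\|_6^{3/5}\le C\|h\|_{H^1}^{3/5}.
\]
Hence $y(t)=e^{-2t}\int\theta h^2$ satisfies $y'\le-C^{-1}e^{-2t}\|h\|_{H^1}^2\le-C^{-1}y^{5/3}$, and so $y\le Ct^{-3/2}$. The spectral theorem gives $D_\alpha\int A\nabla h(t)\cdot\nabla h(t)\le t^{-1}\int\theta h(t/2)^2$. Therefore
\[
\|h(t)\|_2\le Ct^{-3/4},\qquad\|h(t)\|_{H^1}\le Ct^{-5/4}\qquad(0<t\le T).
\]
Apply the trace inequality in \eqref{mu} to $h^{4/3}$. Since $\int h^{2/3}\le|\Omega|^{1/3}\|h\|_1^{2/3}\le C$, we get
\[
\int_{\GI}h^{4/3}\le C\int_Gh^{1/3}(h+|\nabla h|)\le C\|h\|_{H^1}\le Ct^{-5/4}.
\]
Thus $\|h(t)\|_2+\|h(t)\|_{L^{4/3}(\GI)}\le Ct^{-15/16}$. Testing the inequality for $p$ at time $s$ with $h(t-s)$ yields
\[
\int_G\theta p(t)h_0\le\int_G\theta p(0)h(t)+\int_0^t\Big(\int_Gf(s)h(t-s)+\int_{\GI}g(s)h(t-s)\Big)ds .
\]
Use H\"older's inequality and take the supremum over $h_0$.
\end{proof}

We shall combine this with exponential weights in time, using that
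\begin{equation}\label{kernel}
\int_0^\infty e^{-\lambda t}t^{-15/16}\,dt=C\lambda^{-1/16}.
\end{equation}
Next we solve \eqref{W1} and \eqref{W2} for a given $b$. A prime marks a second set of data, and $\delta$ denotes the difference of the corresponding quantities.

\begin{lemma}\label{lem:sub}
Let $b,b',b_{s,0},b_{s,0}'$ take values in $[0,K]$.

\noindent{\rm(i)} At a fixed time, \eqref{W1} has a unique solution, and
\begin{equation}\label{el}
\|\bu\|_{H^1}+\|\bS\|_{L^2(\Omega\times\bbT)}\le C,\qquad
\|\delta\bu\|_{H^1}+\|\delta\bS\|_{L^2(\Omega\times\bbT)}\le C_K\|\delta b\|_\infty .
\end{equation}
The first bound holds for every solution with $b\ge0$, bounded or not.

\noindent{\rm(ii)} At a fixed point $(x,z)$, let $\bS,\bS'\in L^2(0,T)$. Then \eqref{W2} has a unique solution $b_s\geq0$. With $\eta=|\delta\bS|+(1+|\bS'|)|\delta b|$ and $\delta r_s=r_s(b_s)-r_s(b_s')$, we have
\begin{gather}
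b_s(t)\le b_{s,0}+C\int_0^tb,\label{ode0}\\
|\delta b_s(t)|^2+\int_0^tQ_s(b,\bS)|\delta r_s|^2\le C_K\Big(|\delta b_{s,0}|^2+\int_0^t\eta^2\Big).\label{ode1}
\end{gather}
Again \eqref{ode0} does not require $b$ to be bounded.
\end{lemma}

\begin{proof}
(i) The fields $\be(\psi)$ and $N$ are orthogonal in $L^2(\Omega\times\bbT)$. By Korn's inequality, $\|\be(\psi)+N\|_{L^2}$ is therefore an equivalent norm on $\cW\times\cN$, and the Lax--Milgram theorem applies. Testing with the solution gives the first bound. Testing the difference of two equations gives $\omega_E\|\delta\bS\|_{L^2}\le\|\delta\bbB\|_{L^\infty}\|\bS'\|_{L^2}$, hence the second.

(ii) Extend $r_s$ by zero to negative arguments. Then $F_s$ is Lipschitz in $b_s$, with a constant integrable in time, and $F_s\ge0$ when $b_s\le0$. So there is a unique solution, and it is non-negative. Since $F_s\le Cb$ for $b_s\ge0$, we get \eqref{ode0}. The difference satisfies
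\[
\partial_t\delta b_s+Q_s(b,\bS)\,\delta r_s+d_s\,\delta b_s=\delta R_b-r_s(b_s')\,\delta Q_s ,
\]
and the right-hand side is at most $C_K\eta$ in modulus. As $r_s$ is Lipschitz and non-decreasing, $|\delta r_s|^2\le C\,\delta r_s\,\delta b_s$. Multiply by $\delta b_s$ and apply Gr\"onwall's inequality.
\end{proof}

These solutions depend measurably on the parameters $t$ and $(x,z)$, being limits of Galerkin and Picard approximations respectively.

For $0<K\le\infty$ let $\pi_Kv=\min(\max(v,0),K)$, componentwise. The \emph{truncated problem} is obtained by replacing $v$ with $\pi_Kv$ in $\bbB$, $F_s$, $F_\alpha$ and $\cJ_\alpha$. For $K=\infty$ it is the original problem, since solutions are non-negative.

\begin{lemma}\label{lem:apriori}
There is a constant $C_*$, independent of $K\in(0,\infty]$, such that every weak solution of the truncated problem satisfies $0\le v_\alpha,b_s\le C_*$ and
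\[
\|\bu\|_{L^\infty(0,T;\cW)}+\|v\|_{L^2(0,T;H^1(G))}+\|\partial_t(\theta v)\|_{L^2(0,T;H^1(G)')}\le C_* .
\]
\end{lemma}

\begin{proof}
By \eqref{el} and the trace embedding $H^1(\Omega)\subset L^4(\partial\Omega)$, both $\|Q_s\|_2$ and $\|J_c(\bu)\|_{L^4(\GI)}$ are bounded uniformly in time. We apply Lemma~\ref{lem:heat} to each species, dropping the negative terms. Since $F_e\le0$ and $\cJ_e\le\beta$, we have $p_e\le C$. Then $\cJ_E\le C$, so $p_E\le C$ and $R_e\le C$. For the other species we obtain
\begin{align*}
\|b(t)\|_\infty&\le C+C\int_0^t(t-s)^{-15/16}\|p_d(s)\|_2\,ds,\\
\|b_s(t)\|_\infty&\le C+C\int_0^t\|b(s)\|_\infty\,ds,\\
\|p_d(t)\|_\infty+\|c(t)\|_\infty&\le C+C\int_0^t(t-s)^{-15/16}\|b_s(s)\|_\infty\,ds,
\end{align*}
where the middle line is \eqref{ode0}. Let $y(t)$ be the sum of the left-hand sides. Since $p_d\in C([0,T];L^2(G))$, the three lines show in turn that $y$ is bounded. Adding them and using \eqref{kernel}, we find
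\[
\sup_te^{-\lambda t}y(t)\le C+C\lambda^{-1/16}\sup_te^{-\lambda t}y(t).
\]
For large $\lambda$ this gives $y\le C$. The sources in \eqref{W3} are now bounded in $L^2$, and the energy estimate gives the remaining bounds.
\end{proof}

\begin{theorem}\label{th:wp}
Under Assumption~\ref{A1}, there is exactly one weak solution in every medium, and it satisfies the bounds of Lemma~\ref{lem:apriori}. In particular, \eqref{micro_u}--\eqref{micro_v} has a unique weak solution for every $\ve>0$.
\end{theorem}

\begin{proof}
Fix $K=C_*$. By Lemma~\ref{lem:apriori}, the original and the truncated problem have the same weak solutions. For $\lambda\ge1$ write $\|f\|_{\lambda,Z}^2=\int_0^Te^{-2\lambda t}\|f(t)\|_Z^2\,dt$. Let $X$ be the Banach space of measurable $v:(0,T)\times(G\cup\GI)\to\mathbb R^5$ with finite norm
\[
\|v\|_X=\|v\|_{\lambda,L^2(G)}+\|v\|_{\lambda,L^2(\GI)}+\|b\|_{\lambda,L^\infty(G)} .
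\]
Here the values on $\GI$ need not be traces. Given $v\in X$, solve \eqref{W1} and then \eqref{W2} with $\pi_Kb$ in place of $b$. Let $\bar v$ solve the five linear equations \eqref{W3} with sources $F_\alpha(\pi_Kv,b_s,\bS)$ and $\cJ_\alpha(\pi_Kv,\bu)$ and initial value $v_0$. Lemma~\ref{lem:heat}, applied to $\pm\bar b$, shows that $\bar v$, together with its trace, belongs to $X$.

We claim that $v\mapsto\bar v$ is a contraction for large $\lambda$. The constants below do not depend on $\lambda$. By \eqref{el}, the function $\eta$ of Lemma~\ref{lem:sub} satisfies $\|\eta(t)\|_2\le C\|\delta b(t)\|_\infty$. By Assumption~\ref{A1},
\[
|\delta F_b|\le C(|\delta v|+\eta),\qquad|\delta F_\alpha|\le C(|\delta v|+\eta+Q_s|\delta r_s|),\qquad|\delta\cJ_\alpha|\le C(|\delta v|+|\delta\bu|).
\]
H\"older's inequality gives $\|Q_s\delta r_s\|_{4/3}^2\le\|Q_s\|_2\int_{G\times\bbT}Q_s|\delta r_s|^2$. Hence, by \eqref{ode1},
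\[
\int_0^t\|Q_s\delta r_s\|^2_{4/3}\le C\int_0^t\|\delta b\|_\infty^2\qquad\text{for all }t\le T.
\]
On $(0,T)$ the weight $e^{-2\lambda s}$ is a positive superposition of the functions $\chi_{(0,t)}(s)$, so the same inequality holds with this weight. Altogether,
\[
\|\delta F_b\|_{\lambda,L^2}+\|\delta F_\alpha\|_{\lambda,L^{4/3}}+\|\delta\cJ_\alpha\|_{\lambda,L^2(\GI)}\le C\|\delta v\|_X .
\]
Test the equation for $\delta\bar v_\alpha$ with $e^{-2\lambda t}\delta\bar v_\alpha$, and use that $H^1(G)$ embeds in $L^4(G)$ and $L^2(\GI)$. This gives
\[
\lambda^{1/2}\|\delta\bar v\|_{\lambda,L^2(G)}+\|\delta\bar v\|_{\lambda,H^1(G)}\le C\|\delta v\|_X ,
\]
and then $\|\delta\bar v\|_{\lambda,L^2(\GI)}\le C\lambda^{-1/4}\|\delta v\|_X$ by \eqref{trace}. Finally, Lemma~\ref{lem:heat} for $\pm\delta\bar b$, Young's convolution inequality and \eqref{kernel} give
\[
\|\delta\bar b\|_{\lambda,L^\infty}\le C\lambda^{-1/16}\|\delta F_b\|_{\lambda,L^2}.
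\]
Thus $\|\delta\bar v\|_X\le C\lambda^{-1/16}\|\delta v\|_X$, which proves the claim.

Every weak solution is a fixed point, so there is at most one. Conversely, let $v$ be the fixed point. Where $v_\alpha<0$ we have $\pi_Kv_\alpha=0$, and then $F_\alpha\ge0$ and $\cJ_\alpha\ge0$ by Assumption~\ref{A1}. Testing \eqref{W3} with the negative part of $v_\alpha$ gives $v_\alpha\ge0$. Since also $|\partial_tb_s|\le C(1+|\bS|)\in L^2$, the fixed point is a weak solution.
\end{proof}

\section{Derivation of the macroscopic equations}\label{sec:macro}

From now on $\ve$ runs through a sequence tending to zero. As in \cite[Lemma~3.3]{P26}, we need to extend functions into the microfibrils.

\begin{assumption}\label{A2}
For $q=1,2$ there are linear extension operators $\cP^\ve:W^{1,q}(\Omega^\ve_M)\to W^{1,q}(\Omega)$ such that, with $C$ independent of $\ve$,
\begin{equation}\label{ext}
\|\cP^\ve\varphi\|_{L^q}\le C\|\varphi\|_{L^q},\qquad\|\nabla\cP^\ve\varphi\|_{L^q}\le C\|\nabla\varphi\|_{L^q}.
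\end{equation}
\end{assumption}

This makes $\mu$ in \eqref{mu}, and hence $C_*$, independent of $\ve$. For a fixed bounded connected Lipschitz domain, such an operator into any larger bounded domain is $\varphi\mapsto\bar\varphi+\mathcal S(\varphi-\bar\varphi)$, by Poincar\'e's inequality; compare~\cite{CSJP}. Here $\bar\varphi$ is the mean of $\varphi$, and $\mathcal S$ is Stein's extension operator, which is bounded on $L^q$ and on $W^{1,q}$ \cite[Chapter~VI]{Stein}. We call this the \emph{local extension}. It commutes with the addition of constants.

\begin{lemma}\label{lem:ext}
Assumption~\ref{A2} holds if $\operatorname{dist}(\Omega_f^\ve,\partial\Omega)\ge\kappa\ve$ for some fixed $\kappa>0$.
\end{lemma}

\begin{proof}
The bounds \eqref{ext} are invariant under scaling and rigid motions, which turn a microfibril into $Z=[0,n]\times B_a$ with $n\in\mathbb N$. Distinct microfibrils are at least $(1-2a)\ve$ apart. So for a small fixed $\kappa'>0$, the enlarged cylinders $Z'=(-\kappa',n+\kappa')\times B_{a+\kappa'}$ correspond to disjoint subsets of $\Omega$, and it suffices to extend from $Z'\setminus\overline Z$ to $Z'$.

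For $j=0,\dots,n$ let $U_j=Z'\cap\{|y_1-j|<1\}$. The set $U_j\setminus\overline Z$ has one of two fixed shapes, a tube or a cup. Let $\varphi_j$ be the local extension of $\varphi$ from it to $U_j$. Define $\cP\varphi$ as $\varphi_0$ for $y_1<0$, as $\varphi_n$ for $y_1>n$, and as $(j+1-y_1)\varphi_j+(y_1-j)\varphi_{j+1}$ on $U_j\cap U_{j+1}$. The only new term in the gradient is $\varphi_{j+1}-\varphi_j$. It vanishes on $(U_j\cap U_{j+1})\setminus\overline Z$, so Poincar\'e's inequality bounds it by its gradient. Summing over $j$ gives \eqref{ext}.
\end{proof}

Only the ends of the microfibrils can violate the condition of Lemma~\ref{lem:ext}. It always holds, with $\kappa=\frac12-a$, if the first and last cell of each microfibril are left out.

\medskip
We now straighten the microstructure. The map $\Phi(x)=R_x^{-1}x$ is a volume-preserving $C^2$ diffeomorphism of $\mathbb R^3$, with inverse $x\mapsto R_xx$. Its last two components are
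\[
\phi(x)=(\mathbf n(x_3)\cdot x,\ x_3),\qquad \mathbf n=(-\sin\gamma,\cos\gamma,0).
\]
Put $w(x)=-\mathbf n'(x_3)\cdot x=\gamma'(x_3)\big(x_1\cos\gamma(x_3)+x_2\sin\gamma(x_3)\big)$ and, as in~\cite{P26},
\[
\hat W_x=\begin{pmatrix}1&w(x)\\0&1\end{pmatrix},\qquad D_x=R_x\begin{pmatrix}1&0\\0&\hat W_x\end{pmatrix}.
\]
The rows of the Jacobian $\nabla\phi(x)$ are $(-\sin\gamma,\cos\gamma,-w)$ and $(0,0,1)$. These are the last two rows of $D_x^{-1}$. For a function $\psi(x,z)$ with $z=(z_2,z_3)\in\bbT$, we write
\[
[\psi]_\ve(x)=\psi\big(x,\phi(x)/\ve\big),\qquad
\nabla_y\psi=\nabla\phi^T\nabla_z\psi=D_x^{-T}(0,\partial_{z_2}\psi,\partial_{z_3}\psi)^T,
\]
and $\be_y$ for the symmetric part of $\nabla_y$. Then $\nabla(\ve[\psi]_\ve)=[\nabla_y\psi]_\ve+\ve[\nabla_x\psi]_\ve$. Below, $\|\cdot\|$ is the $L^2$ norm in all variables present, and test functions $\psi$ are continuous on $\overline\Omega\times\bbT$ or $\overline{\Omega_T}\times\bbT$.

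\begin{definition}
Let $f^\ve$ be bounded in $L^2(\Omega)$ and $f\in L^2(\Omega\times\bbT)$. We write $f^\ve\wts f$ if $\int_\Omega f^\ve[\psi]_\ve\to\int_{\Omega\times\bbT}f\psi$ for all $\psi$. We write $f^\ve\sts f$ if $\|f^\ve-[\psi]_\ve\|\to\|f-\psi\|$ for all $\psi$. The same notation is used on $\Omega_T$.
\end{definition}

We need two classical facts.
\begin{itemize}
\item[(T1)] $\int_\Omega[\psi]_\ve\to\int_{\Omega\times\bbT}\psi$ for all $\psi$.
\item[(T2)] If $f^\ve\rightharpoonup f$ in $H^1(\Omega)$, then along a subsequence $\nabla f^\ve\wts\nabla f+\nabla_yf_1$ for some $f_1\in L^2(\Omega;H^1(\bbT))$. The same holds on $\Omega_T$ for weak convergence in $L^2(0,T;H^1(\Omega))$.
\end{itemize}
With the fast variable $x/\ve\in\mathbb R^3/\mathbb Z^3$, these are the mean value property and the compactness theorem of~\cite{Nguetseng,Allaire}. To get the form above, apply them on $\Phi(\Omega)$ to $f^\ve\circ\Phi^{-1}$, with test functions independent of $z_1$. The corrector is then averaged over $z_1$, which removes its $z_1$-derivative, and the chain rule turns the other two derivatives into $\nabla_y$.

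By (T1), $f^\ve\sts f$ is equivalent to $f^\ve\wts f$ together with $\|f^\ve\|\to\|f\|$. By (T1) and the triangle inequality, it is also equivalent to
\begin{equation}\label{crit}
\inf_\psi\Big(\|f-\psi\|+\limsup_{\ve\to0}\|f^\ve-[\psi]_\ve\|\Big)=0 .
\end{equation}
It follows from \eqref{crit} that $\sts$ is preserved by sums and is implied by convergence in $L^2$. It also follows that $\int f^\ve g^\ve\to\int fg$ whenever $f^\ve\sts f$ and $g^\ve\wts g$. Finally, if $f^\ve(t)\sts f(t)$ for a.e.\ $t$ with uniformly bounded norms, then $f^\ve\sts f$ on $\Omega_T$, by dominated convergence.

The limit geometry consists of one ellipse in each period:
\[
\rho(x,z)=\min_{k\in\mathbb Z^2}|\hat W_x(z-k)|,\qquad
m^0(x,z)=\begin{cases}0&\text{if }x\in\Omega_W\text{ and }\rho(x,z)<a,\\1&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:geom}
$m^\ve\sts m^0$.
\end{lemma}

\begin{proof}
Let $x$ range over a compact subset of $\Omega_W$, let $\ve$ be small, and put $z=\phi(x)/\ve\in\mathbb R^2$. By definition, $x\in\Omega_f^\ve$ if and only if for some $k=(k_2,k_3)\in\mathbb Z^2$ the vector
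\[
\big(\ve^{-1}\mathbf n(\ve k_3)\cdot x-k_2,\ z_3-k_3\big)
\]
has length less than $a$. Only $k$ with $|z_3-k_3|\le1$ matter. For these, Taylor's formula at $x_3=\ve z_3$ gives
\[
\ve^{-1}\mathbf n(\ve k_3)\cdot x=z_2+w(x)(z_3-k_3)+O(\ve),
\]
so the vector equals $\hat W_x(z-k)+O(\ve)$. Thus $m^\ve(x)=m^0(x,z)$ unless $|\rho(x,z)-a|\le C\ve$.

The open set $O=(\Omega_{ML}\times\bbT)\cup\{x\in\Omega_W,\ \rho\ne a\}$ has full measure, and $m^0$ is locally constant on it. Take $\zeta\in C_c(O)$ with $0\le\zeta\le1$. Then $\psi=\zeta m^0$ is continuous, and $[\psi]_\ve=[\zeta]_\ve m^\ve$ for small $\ve$. Hence $|m^0-\psi|\le1-\zeta$ and $|m^\ve-[\psi]_\ve|\le[1-\zeta]_\ve$. Since $\|1-\zeta\|$ can be made arbitrarily small, \eqref{crit} holds.
\end{proof}

The next lemma handles every nonlinear term in the interior of $\Omega$.

\begin{lemma}\label{lem:nonlin}
Let $\bS^\ve\sts\bS$ and $\sigma^\ve\sts\sigma$, where $\sigma^\ve$ and $\sigma$ take values in a fixed box $[0,K]^n$. Then $\cF(\sigma^\ve,\bS^\ve)\sts\cF(\sigma,\bS)$ in each of the following cases:

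\noindent{\rm(i)} $\cF$ is a function with $|\cF(\sigma,\bA)-\cF(\sigma',\bA')|\le C|\bA-\bA'|+C(1+|\bA'|)|\sigma-\sigma'|$;

\noindent{\rm(ii)} $\sigma=(b_{s,0},b)$, and $\cF(\sigma,\bS)$ is the solution $b_s$ of \eqref{W2}.
\end{lemma}

\begin{proof}
In both cases $\cF$ maps continuous arguments to continuous functions, commutes with $[\,\cdot\,]_\ve$, and satisfies
\[
\|\cF(\sigma,\bS)-\cF(\sigma',\bS')\|\le C\|\bS-\bS'\|+C(1+\|\bS'\|_{L^\infty})\|\sigma-\sigma'\| .
\]
In case (ii), the continuity and this inequality follow from \eqref{ode1}. Choose a continuous $\bS'$ that makes the first term small. Then choose a continuous $\sigma'$ with values in the box that makes the second term small; in case (ii) its first component is taken independent of $t$. The inequality also applies to the pairs $(\sigma^\ve,\bS^\ve)$ and $([\sigma']_\ve,[\bS']_\ve)$, and the upper limit of its right-hand side is then at most the same small number. So $\psi=\cF(\sigma',\bS')$ verifies \eqref{crit}.
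\end{proof}

Case (i) covers multiplication by a bounded factor. It also covers the stress $\bbB(m,b)\bA$, with $\sigma=(m,\chi_W,\chi_{ML},b)$, and the sources $mF_\alpha(v,b_s,\bA)$, with $\sigma=(m,v,b_s)$.

\medskip
We can now write down the macroscopic problem. For $x\in\Omega$, $b\ge0$, a symmetric matrix $\bA$ and a vector $\xi$, let $\omega_\bA\in H^1(\bbT)^3$ and $\omega_\xi\in H^1(\bbT)$ solve the cell problems
\begin{equation}\label{cell}
\int_\bbT\bbB(m^0,b)(\bA+\be_y(\omega_\bA))\cdot\be_y(\psi)\,dz=0,\qquad
\int_\bbT m^0(\xi+\nabla_y\omega_\xi)\cdot\nabla_y\varphi\,dz=0
\end{equation}
for all $\psi\in H^1(\bbT)^3$ and $\varphi\in H^1(\bbT)$. They determine $\be_y(\omega_\bA)$ and $m^0\nabla_y\omega_\xi$ uniquely. Put $\theta=\int_\bbT m^0dz$ and
\[
\bbW\bA=\bA+\be_y(\omega_\bA),\qquad
\bbE^{\rm hom}(x,b)\bA=\int_\bbT\bbB(m^0,b)\bbW\bA\,dz,\qquad
A^0(x)\xi=\int_\bbT m^0(\xi+\nabla_y\omega_\xi)\,dz .
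\]
In $\Omega_{ML}$ we have $\theta=1$, $\bbW\bA=\bA$, $\bbE^{\rm hom}=\bbE_{M_l}$ and $A^0=I$. The macroscopic equations are
\begin{equation}\label{macro_u}
\begin{gathered}
\operatorname{div}(\bbE^{\rm hom}(x,b)\be(\bu))=0\ \text{ in }\Omega,\\
\bbE^{\rm hom}\be(\bu)\nu=-P\nu\ \text{ on }\GI,\qquad\bbE^{\rm hom}\be(\bu)\nu=\mathbf f\ \text{ on }\GE,
\end{gathered}
\end{equation}
and
\begin{equation}\label{macro_v}
\begin{aligned}
\theta\,\partial_tv_\alpha-\operatorname{div}(D_\alpha A^0\nabla v_\alpha)&=\int_\bbT m^0F_\alpha(v,b_s,\bbW\be(\bu))\,dz&&\text{in }\Omega_T,\\
\partial_tb_s&=F_s(b,b_s,\bbW\be(\bu))&&\text{in }\Omega_T\times\bbT,\\
D_\alpha A^0\nabla v_\alpha\cdot\nu&=\cJ_\alpha(v,\bu)&&\text{on }(0,T)\times\GI,
\end{aligned}
\end{equation}
with zero flux on $\GE$ and initial values $v_0$, $b_{s,0}$.

These are the equations of \cite[Theorems~4.7 and~4.8]{P26}. Indeed, the substitution $y=D_x(z_1,z_2,z_3)^T$ preserves volume and maps $Y$ onto the cell $Y_x=D_xY$ used there. It turns $\nabla_y$ into the ordinary gradient, and $\{\rho<a\}$ into the $Y_x$-periodic array of circular cylinders of radius $a$ in the direction $R_x(1,0,0)^T$. By uniqueness, the solutions of the cell problems on $Y_x$ are constant in that direction, so these problems reduce to \eqref{cell}.

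\begin{lemma}\label{lem:medium}
The choice $G=\Omega$, $m=m^0$, $A=A^0$, $\cN=\{\be_y(\bu_1):\bu_1\in L^2(\Omega;H^1(\bbT))^3\}$ is a medium, and Definition~\ref{def:weak} for this medium is the weak form of \eqref{macro_u}--\eqref{macro_v}. Hence the macroscopic problem has a unique weak solution.
\end{lemma}

\begin{proof}
Fourier series give $2\int_\bbT|\be_y(\bu_1)|^2\ge\int_\bbT|\nabla_y\bu_1|^2\ge C^{-1}\int_\bbT|\nabla_z\bu_1|^2$, so $\cN$ is closed. By \eqref{cell}, $A^0$ is symmetric and $A^0\xi\cdot\xi=\min_\omega\int_\bbT m^0|\xi+\nabla_y\omega|^2$. Thus $A^0$ is measurable and $A^0\le I$.

For the lower bounds, fix $x\in\Omega_W$ and use the coordinates $\hat y=\hat W_xz$, in which $\nabla_y=R_x(0,\nabla_{\hat y})$. The holes become discs of radius $a$ whose centres are at least $1$ apart, so $\theta=1-\pi a^2$. Write $\xi=R_x(\xi_1,\hat\xi)$. In each disc, replace $\hat\xi\cdot\hat y+\omega$ by its local extension from the surrounding annulus of outer radius $\frac12$. The result is $\hat\xi\cdot\hat y+\tilde\omega$ with $\tilde\omega$ periodic. Therefore
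\[
|\hat\xi|^2\le\int_\bbT|\hat\xi+\nabla_{\hat y}\tilde\omega|^2\le C\int_\bbT m^0|\hat\xi+\nabla_{\hat y}\omega|^2 ,
\]
and $A^0\xi\cdot\xi\ge\theta\xi_1^2+C^{-1}|\hat\xi|^2$.

Finally, \eqref{W1} with $\psi=0$ says that $\bS=\bbW\be(\bu)$, and then \eqref{W1} with $N=0$ is \eqref{macro_u}. The last claim is Theorem~\ref{th:wp}.
\end{proof}

Let $(v^\ve,b_s^\ve,\bu^\ve)$ be the microscopic solution, and take $K=C_*$. We extend $v^\ve$ to $\Omega$ as $\pi_K\cP^\ve v^\ve$. We extend $b_s^\ve$ by solving \eqref{W2} in all of $\Omega$ with the data $b_{s,0}$, $b^\ve$, $\be(\bu^\ve)$. The extensions keep their names and are uniformly bounded.

\begin{lemma}\label{lem:comp}
Along a subsequence, $v^\ve$ converges to some $v$ weakly in $L^2(0,T;H^1(\Omega))$ and strongly in $L^2(\Omega_T)$ and $L^2((0,T)\times\partial\Omega)$, and $v^\ve(t)\to v(t)$ in $L^2(\Omega)$ for a.e.\ $t$.
\end{lemma}

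\begin{proof}
By Lemma~\ref{lem:apriori} and \eqref{ext}, $v^\ve$ is bounded in $L^2(0,T;H^1(\Omega))$, and $g=v^\ve(\cdot+\tau)-v^\ve$ satisfies
\[
\int_0^{T-\tau}\|g\|^2_{L^2(\Omega)}\le C\int_0^{T-\tau}\|g\|_{H^1(\Omega_M^\ve)}\|g\|_{H^1(\Omega_M^\ve)'}\le C\tau .
\]
A bounded set in $L^2(0,T;H^1(\Omega))$ on which time translations are equicontinuous in $L^2$ is relatively compact in $L^2(\Omega_T)$ \cite[Theorem~5]{Simon}. The traces converge by \eqref{trace} with $G=\Omega$.
\end{proof}

\begin{theorem}\label{th:u}
Let Assumptions~\ref{A1} and~\ref{A2} hold. Let $\bu\in L^\infty(0,T;\cW)$ solve \eqref{macro_u} with the limit $b$ from Lemma~\ref{lem:comp}, and put $\bS=\bbW\be(\bu)=\be(\bu)+\be_y(\bu_1)$. Along the same subsequence, $\bu^\ve\to\bu$ weakly$^*$ in $L^\infty(0,T;\cW)$ and strongly in $L^2(\Omega_T)$ and $L^2((0,T)\times\partial\Omega)$. Moreover,
\[
\be(\bu^\ve)\sts\bS\ \text{ on }\Omega_T,\qquad\be(\bu^\ve)\to\be(\bu)\ \text{ in }L^2((0,T)\times\Omega_{ML}).
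\]
\end{theorem}

\begin{proof}
Fix $t$, outside a null set, such that $b^\ve(t)\to b(t)$ in $L^2(\Omega)$, and omit it from the notation. Write $\bbB^0=\bbB(m^0,b)$. By \eqref{el} and (T2), every subsequence has a further subsequence along which $\bu^\ve\rightharpoonup\bu^*$ in $\cW$ and $\be(\bu^\ve)\wts\bS^*\in\be(\bu^*)+\cN$.

Take $\psi\in\cW$ and $\psi_1\in C_c^1(\Omega\times\bbT)^3$. Subtract a rigid displacement from $\psi+\ve[\psi_1]_\ve$ to obtain $\psi^\ve\in\cW$. Then $\psi^\ve\rightharpoonup\psi$ in $\cW$, and Lemmas~\ref{lem:geom} and~\ref{lem:nonlin} give $\bbB^\ve\be(\psi^\ve)\sts\bbB^0(\be(\psi)+\be_y(\psi_1))$. Testing \eqref{micro_u} with $\psi^\ve$, we obtain in the limit
\[
\int_{\Omega\times\bbT}\bbB^0\bS^*\cdot(\be(\psi)+\be_y(\psi_1))=\ell(\psi).
\]
By density this is \eqref{W1}. Hence $(\bu^*,\bS^*)=(\bu,\bS)$ by Lemma~\ref{lem:sub}(i), and no subsequence depending on $t$ is needed.

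For a continuous symmetric field $\Psi$ we have $\bbB^\ve[\Psi]_\ve\sts\bbB^0\Psi$. Since $\ell(\bu)=\int\bbB^0\bS\cdot\bS$,
\begin{align*}
\omega_E\|\be(\bu^\ve)-[\Psi]_\ve\|^2&\le\ell(\bu^\ve)-\int_\Omega\bbB^\ve[\Psi]_\ve\cdot\big(2\be(\bu^\ve)-[\Psi]_\ve\big)\\
&\longrightarrow\int_{\Omega\times\bbT}\bbB^0(\bS-\Psi)\cdot(\bS-\Psi)\le C\|\bS-\Psi\|^2 .
\end{align*}
By \eqref{crit}, $\be(\bu^\ve(t))\sts\bS(t)$. Also $\bu^\ve(t)\to\bu(t)$ in $L^2(\Omega)$ and $L^2(\partial\Omega)$, by compact embedding. The bound \eqref{el} is uniform in $t$ and $\ve$, so dominated convergence gives the assertions in space and time. Finally, Lemma~\ref{lem:nonlin} gives $\chi_{ML}(\be(\bu^\ve)-\be(\bu))\sts\chi_{ML}(\bS-\be(\bu))=0$, which is convergence in norm.
\end{proof}

\begin{theorem}\label{th:v}
Let Assumptions~\ref{A1} and~\ref{A2} hold, and let $(v,b_s,\bu)$ be the unique weak solution of \eqref{macro_u}--\eqref{macro_v}. The whole sequence of solutions of \eqref{micro_u}--\eqref{micro_v} converges to it:
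\begin{itemize}
\item $v^\ve\to v$ weakly in $L^2(0,T;H^1(\Omega))$ and strongly in $L^2(\Omega_T)$ and $L^2((0,T)\times\partial\Omega)$;
\item $\bu^\ve$ and $\be(\bu^\ve)$ converge as in Theorem~\ref{th:u};
\item $b_s^\ve\sts b_s$ on $\Omega_T$, and $b_s^\ve\to b_s$ in $L^2((0,T)\times\Omega_{ML})$.
\end{itemize}
\end{theorem}

\begin{proof}
Start from any subsequence, and let $v$, $\bu$, $\bS$ now denote the limits given by Lemma~\ref{lem:comp} and Theorem~\ref{th:u}. Let $b_s\in H^1(0,T;L^2(\Omega\times\bbT))$ solve \eqref{W2} with these data. Lemma~\ref{lem:nonlin}(ii) gives $b_s^\ve\sts b_s$. On $\Omega_{ML}$ the limit does not depend on $z$, so the convergence there is in norm, as above. Lemmas~\ref{lem:geom} and~\ref{lem:nonlin}(i) then give
\[
m^\ve F_\alpha(v^\ve,b_s^\ve,\be(\bu^\ve))\sts m^0F_\alpha(v,b_s,\bS).
\]
The traces converge, so $\cJ_\alpha(v^\ve,\bu^\ve)\to\cJ_\alpha(v,\bu)$ in $L^2((0,T)\times\GI)$. By (T2) we may assume that $\nabla v^\ve_\alpha\wts\nabla v_\alpha+\nabla_yv_{\alpha,1}$.

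Test \eqref{micro_v} with $\varphi^\ve=\varphi+\ve[\varphi_1]_\ve$, where $\varphi\in C^1(\overline{\Omega_T})$, $\varphi(T)=0$ and $\varphi_1\in C^1_c(\Omega_T\times\bbT)$. Since $m^\ve\nabla\varphi^\ve\sts m^0(\nabla\varphi+\nabla_y\varphi_1)$, the limit is
\begin{multline*}
-\int_{\Omega_T}\theta v_\alpha\partial_t\varphi-\int_\Omega\theta v_{0,\alpha}\varphi(0)
+D_\alpha\int_{\Omega_T\times\bbT}m^0(\nabla v_\alpha+\nabla_yv_{\alpha,1})\cdot(\nabla\varphi+\nabla_y\varphi_1)\\
=\int_{\Omega_T\times\bbT}m^0F_\alpha(v,b_s,\bS)\varphi+\int_0^T\!\!\int_{\GI}\cJ_\alpha(v,\bu)\varphi .
\end{multline*}
The choice $\varphi=0$ shows that $v_{\alpha,1}$ solves the second problem in \eqref{cell} with $\xi=\nabla v_\alpha$. Hence $\int_\bbT m^0(\nabla v_\alpha+\nabla_yv_{\alpha,1})\,dz=A^0\nabla v_\alpha$. The choice $\varphi_1=0$ now gives $\partial_t(\theta v_\alpha)\in L^2(0,T;H^1(\Omega)')$, equation \eqref{W3}, and the initial condition. So the limit is the weak solution of Lemma~\ref{lem:medium}. It does not depend on the subsequence, and therefore the whole sequence converges.
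\end{proof}

It remains to express the strong convergence in the terms used in~\cite{P26}. Partition space into cubes $\Omega_n^\ve$ of side $\ve^r$, where $\frac12<r<1$; the range in~\cite{P26} is $\frac23<r<1$. In each cube choose a point $x_n\in\Phi^{-1}(\ve\mathbb Z^3)$. As in the coverings of~\cite{P17,P26}, the cells are $x_n+\ve D_{x_n}(Y+k)$ with $k\in\mathbb Z^3$. Those contained in $\Omega_n^\ve\cap\Omega_W$, for the various $n$, fill $\Omega_W$ up to a set $\Lambda^\ve$ with $|\Lambda^\ve|\to0$. For $x$ in such a cell and $z\in Y$, the l-p unfolding is
\[
\cT f(x,z)=f\big(x_n+\ve D_{x_n}(k+z)\big),
\]
and $\cT f=0$ for $x\in\Lambda^\ve$. The l-p approximation of $\psi\in L^2(\Omega_W;C_{\rm per}(Y))$ is $\mathcal L^\ve\psi(x)=\psi(x,D_{x_n}^{-1}(x-x_n)/\ve)$ on $\Omega^\ve_n$. Strong l-p two-scale convergence of $f^\ve$ to $f$ means that $\int_{\Omega_W}f^\ve\mathcal L^\ve\psi\to\int_{\Omega_W\times Y}f\psi$ for all such $\psi$, and that the $L^2$ norms converge. Time is again a parameter.

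\begin{corollary}\label{cor:lp}
If $f^\ve\sts f$ on $\Omega_T$, then $\cT f^\ve\to f$ in $L^2((0,T)\times\Omega_W\times Y)$, and $f^\ve\to f$ strongly l-p two-scale. In particular, this holds for $\be(\bu^\ve)$ with limit $\be(\bu)+\be_y(\bu_1)$, and for $b_s^\ve$ with limit $b_s$.
\end{corollary}

\begin{proof}
We have $\phi(x_n)\in\ve\mathbb Z^2$, and $\nabla\phi(x_n)D_{x_n}$ is the projection onto the last two coordinates. By Taylor's formula,
\[
\ve^{-1}\phi\big(x_n+\ve D_{x_n}(k+z)\big)=(z_2,z_3)+O(\ve^{2r-1})\pmod{\mathbb Z^2}.
\]
So $\cT[\psi]_\ve\to\psi$ in $L^2$ for continuous $\psi$. The map $\cT$ is an isometry from $L^2(\Omega_W\setminus\Lambda^\ve)$ into $L^2(\Omega_W\times Y)$. Hence $\limsup\|\cT f^\ve-f\|\le2\|f-\psi\|$, which is arbitrarily small.

For continuous $Y$-periodic $\psi$ we also have $\cT\mathcal L^\ve\psi\to\psi$ in $L^2$. Therefore $\int f^\ve\mathcal L^\ve\psi=\int\cT f^\ve\,\cT\mathcal L^\ve\psi+o(1)\to\int f\psi$. This extends to all $\psi$ by density, since $|\mathcal L^\ve\psi|\le\sup_z|\psi(\cdot,z)|$. The norms converge because $\chi_Wf^\ve\sts\chi_Wf$.
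\end{proof}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{th:wp} contains the existence and uniqueness theorem of~\cite{P26}. Theorems~\ref{th:u} and~\ref{th:v}, with Corollary~\ref{cor:lp}, give its two homogenization theorems under the extension property on which their original proof also relies. The proof uses Nash's argument, one contraction, and periodic two-scale compactness. The intermediate scale $\ve^r$ appears only in the final translation of the result.

Since the strains at different times are never compared, H\"older continuity of the loads and Sobolev regularity of the initial data are not needed. The decay rates $\gamma_e$, $\gamma_E$, $d_s$ may vanish, and the elastic moduli may grow arbitrarily with $b$. The argument also explains the shear $w$ in the effective cell: it comes from the Jacobian of the map that straightens the microfibrils.

\section*{Appendix}

We show that Assumption~\ref{A2} cannot simply be dropped from Theorem~\ref{th:v}, or from \cite[Theorem~4.8]{P26}. This example is not used in the proofs. Difficulties with extension near the outer boundary are well known; see~\cite{ACDP}.

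Take $\gamma=0$ and $\Omega=\Omega_W=(-3,3)^3\setminus[1,2]^3$, so that $\GI$ is the surface of the small cube. Define $\ve=\ve_n$ by $\ve(n+\frac12)=1-\ve^3$. The microfibrils that point at the face $\{1\}\times(1,2)^2$ then stop at distance $\ve^3$ from it. Let $J_E=0$, $D_E=\gamma_E=1$ and $p_{E,0}=1$. Then $p=p_E^\ve$ solves the heat equation with a Robin condition on $\GI$, and $0\le p\le1$.

Fix $\zeta_0\in C_c^1(B_a)$ with $\zeta_0=1$ on $B_{a/2}$. For each $k\in\mathbb Z^2$ with $\ve(B_a+k)\subset(1,2)^2$, put $\zeta=\zeta_0((x_2,x_3)/\ve-k)$ in the gap $(1-\ve^3,1)\times\ve(B_a+k)$. Put $\zeta=0$ elsewhere. Then $\zeta\in W^{1,\infty}(\Omega_M^\ve)$, and testing with $\zeta^2p$ gives
\[
\int_0^T\!\!\int_{\GI}\zeta^2p^2\le\frac12\int_{\Omega_M^\ve}\zeta^2+T\int_{\Omega_M^\ve}|\nabla\zeta|^2\le C\ve .
\]
The part of $\GI$ where $\zeta=1$ has area at least $\pi a^2/4-o(1)$. Testing with $1$, we get, uniformly in $t\le T$,
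\[
\int_\Omega m^\ve(1-p(t))=\int_0^t\!\!\int_{\GI}p\le t\big(|\GI|-\pi a^2/4\big)+o(1)\qquad(\ve\to0).
\]
The macroscopic solution satisfies $p_E(t)\to1$ in $H^1(\Omega)$ as $t\to0$, because its initial value lies in the domain of the Robin form. Hence $\int_\Omega\theta(1-p_E(t))=t|\GI|+o(t)$. Since $\int m^\ve\to\int\theta$ by Lemma~\ref{lem:geom}, the sequence $m^\ve p_E^\ve$ does not converge to $\theta p_E$, even weakly in $L^2(\Omega_T)$.

\end{document}
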